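# An area law for the Markov gap in BCFTs on a black hole background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Markov gap, the excess of the reflected entropy over the mutual information, for subsystems of arbitrary shape in a holographic BCFT$_d$ on a planar black hole background, with $2\le d\le 7$. On the time symmetric slice and in the late time phases of the Page curve, the gap is at least a constant times the area of the edge where the entanglement wedge cross section ends on the Ryu-Takayanagi surface. The constant is independent of the temperature and the brane tension. This follows from a bound for arbitrary time symmetric slices, in which the edge is weighted by the local length scale of the geometry. Vacuum examples show that for $d\ge4$ this weight cannot in general be replaced by the AdS radius. We also derive a weaker covariant bound that holds at all times.

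## 1 Introduction

The island formula recovers the Page curve of Hawking radiation from semiclassical gravity [1, 2]. In doubly holographic models [3] it reduces to the Ryu-Takayanagi (RT) prescription [4, 5] in a spacetime that ends on a Karch-Randall brane [6, 7]. In the model of [8, 9], a boundary conformal field theory (BCFT$_d$) lives on an eternal AdS$_d$ black hole, and its dual is an AdS$_{d+1}$ black string cut off by a brane.

Correlations between two parts $A$ and $B$ of the radiation may be probed by the reflected entropy $S_R$ [10], whose dual is twice the entanglement wedge cross section (EWCS) [11]. The difference $h=S_R-I$ from the mutual information detects tripartite entanglement [12, 13] and is called the Markov gap. Hayden, Parrikar and Sorce [14] proved for time symmetric states of pure AdS$_3$ gravity that each endpoint of the EWCS contributes at least $\ell\log 2/2G_N$ to $h$. They also discussed a possible extension to higher dimensions, where the endpoints become a codimension three edge. Lu and Lin [15] tested the bound with islands and conjectured that it holds for any brane tension if endpoints on the brane are not counted.

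Basu, Chourasiya, Raj and Sengupta [16] computed the reflected entropy of two-sided intervals in the black string model for $d=2$, and compared the Markov gap with this bound at selected parameter values. They left open the extension to higher dimensions and the geometric meaning of the gap in the braneworld, having found it non-zero for some cross sections without endpoints. More recent studies of the gap in dynamical settings [17, 18] also concern low dimensions.

In this article we address both questions for subsystems of any shape, without solving for the surfaces. Let $E$ be the edge where the EWCS ends on the RT surface of $A\cup B$. At leading order in $G_N$ we obtain the following.

1. On every time symmetric slice of dimension $2\le d\le7$, with arbitrary matter and branes, $4G_Nh\ge c_d\int_E\lambda$. Here $\lambda$ is a local length scale of the slice alone, and $c_d>0$ depends only on $d$.
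2. For the planar black string this gives $4G_Nh\ge \frac16c_d\,\ell\,\mathrm{Area}(E)$, at every temperature and tension.
3. For time dependent states obeying the null energy condition, the first bound holds with $\lambda$ replaced by a length that also depends on the surfaces.
4. For each $d\ge4$ there are vacuum solutions with fixed $\ell$ in which $G_Nh/\mathrm{Area}(E)\to0$. For $4\le d\le7$ they saturate the first bound up to a constant factor.

The article is arranged as follows. Section 2 reviews the model and the tools we need. Section 3 derives the static bound. Section 4 treats time dependence and the Page curve, and section 5 gives the examples. We conclude in section 6. Two technical steps are collected in appendix A.

## 2 Review

### 2.1 Holographic BCFT$_d$ in a black hole background

We set $\ell=1$. The planar black string is [8]

$$ds^2=d\rho^2+\frac{\cosh^2\rho}{u^2}\left(-f\,dt^2+\frac{du^2}{f}+d\vec x^{\,2}\right),\qquad f=1-\frac{u^{d-1}}{u_h^{d-1}}.\tag{2.1}$$

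The bulk is the region $\rho\ge\rho_B$, and the position $\rho_B$ of the brane is fixed by its tension. The coordinates $\vec x$ range over $\mathbb R^{d-2}$, or over a rectangular torus with periods at least $u_h$. For $d=2$ this is the geometry of [16]. The two-sided slice $t=0$ has the metric

$$g=d\rho^2+\cosh^2\rho\,\big(d\sigma^2+R(\sigma)^2d\vec x^{\,2}\big),\qquad R=\frac1u=\frac1{u_h}\cosh^{\frac2{d-1}}\frac{(d-1)\sigma}{2},\tag{2.2}$$

with $\sigma\in\mathbb R$. Note that $|R'/R|\le1$.

### 2.2 Entanglement entropy

Let $(M,g)$ be any smooth time symmetric slice of dimension $d$. Its boundary $Q$, which may be empty, consists of the branes. We regulate areas by fixing a compact region $M_0\subset M$ and representing the subsystems by disjoint subsets of $M\setminus M_0$. None of our constants depends on $M_0$.

A region is homologous to a subsystem $X$ if it has locally finite perimeter and agrees with $X$ outside $M_0$. We write $|\partial F|$ for the area of the boundary of $F$ in $M_0$, with no contribution from $Q$. The RT surface $\gamma_X$ minimizes this area among regions homologous to $X$, and $S(X)=|\gamma_X|/4G_N$.

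### 2.3 Reflected entropy and entanglement wedge cross section

Let $W$ be a minimizing region for $A\cup B$, with RT surface $\Gamma$. Among the partitions $W=\Omega_A\cup\Omega_B$ into regions homologous to $A$ and $B$, choose one whose interface $\Sigma$ has least area. This interface is the EWCS, and it may end on $\Gamma$ or on $Q$. We take as given the relation [10]

$$S_R(A:B)=\frac{2|\Sigma|}{4G_N}.\tag{2.3}$$

The *edge* $E$ is the part of $\overline\Sigma\cap\Gamma$ that lies off the cutoff surface. We denote its $(d-2)$-dimensional area by $|E|$. For $d=2$ this counts the endpoints of $\Sigma$ on $\Gamma$.

### 2.4 Markov gap

Since $|\partial\Omega_A|+|\partial\Omega_B|=|\Gamma|+2|\Sigma|$, the gap takes the form [14]

$$4G_Nh=\big(|\partial\Omega_A|-|\gamma_A|\big)+\big(|\partial\Omega_B|-|\gamma_B|\big).\tag{2.4}$$

The surfaces $\partial\Omega_A$ and $\partial\Omega_B$ are kinked along $E$. In [14] the area saved by removing the kinks was estimated with hyperbolic trigonometry. We use a local construction instead.

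### 2.5 Regularity of minimal surfaces

We need the following standard consequence of the regularity theory for area minimizers.

**(R)** *Let $2\le d\le7$, $0<\alpha<1$ and $\Lambda\ge1$. There are constants $\theta,\beta,K>0$, depending only on $d,\alpha,\Lambda$, with the following property. Let $g$ be a metric on the unit ball of $\mathbb R^d$ with $g(0)=1$, $\Lambda^{-1}\le g\le\Lambda$ and $\|g\|_{C^{0,\alpha}}\le\Lambda$. Suppose that $F$ minimizes boundary area under compactly supported changes and that $0\in\partial F$. Then, after a rotation, $F$ agrees in the ball of radius $\theta$ with $\{y^d>\varphi(y')\}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\|\varphi\|_{C^{1,\beta}}\le K$.*

The $\varepsilon$-regularity theorem for Hölder metrics [19] gives this conclusion once the excess of $F$, its mean square deviation from a constant normal, is small at a small scale. That scale can be chosen uniformly. Otherwise a sequence of rescaled counterexamples would converge to a minimizer in flat $\mathbb R^d$ that is not a half space, and none exists for $d\le7$ [20].

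## 3 Holographic Markov gap: Static slices

We first define the local length scale. Call a radius $r$ admissible at $p$ if some neighbourhood of $p$, disjoint from the cutoff surface, has coordinates centred at $p$ with the following properties.

- They range over $\{|y|<r,\ y^1\ge-b\}$ for some $b\ge0$.
- The brane, if it enters this neighbourhood, is $\{y^1=-b\}$, and $g_{1i}=0$ on it for $i\neq1$.
- The metric obeys $\frac12\le g\le2$ as a quadratic form, and $r|\nabla g_{ij}|\le1$.

Let $\lambda(p)$ be the supremum of the admissible radii. It is positive, bounded and lower semicontinuous, and it does not depend on $A$ or $B$.

**Result 1.** *For $2\le d\le7$ there is a constant $c_d>0$ such that, for every time symmetric slice and all disjoint subsystems $A$ and $B$,*

$$h(A:B)\ \ge\ \frac{c_d}{4G_N}\int_E\lambda .\tag{3.1}$$

The derivation has three steps. We compute the area saved at one nearly flat corner, show that every corner is nearly flat on a scale comparable to $\lambda$, and add up the savings.

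### 3.1 Cutting a corner

A *corner chart* of radius $r$ at $p\in E$ is a $C^1$ coordinate system $(z,s_1,s_2)\in\mathbb R^{d-2}\times\mathbb R^2$, defined on a coordinate ball of radius $r$ centred at $p$, in which

$$W=\{s_2>0\},\qquad \Omega_A=\{s_1>0,\ s_2>0\},\qquad |g-1|\le\delta .\tag{3.2}$$

The small number $\delta$ depends only on $d$ and is fixed below.

Rescale so that $r=1$, and put $\xi=(s_1-s_2)/\sqrt2$ and $\eta=(s_1+s_2)/\sqrt2$. Then $\Omega_A=\{\eta>|\xi|\}$. For $0<\varepsilon<1/(4d)$ define

$$q(\xi,z)=\varepsilon+(d-1)\xi^2-|z|^2,\qquad \Pi=\{|\xi|<2\varepsilon,\ |z|<2\sqrt\varepsilon\}.\tag{3.3}$$

On $|\xi|=2\varepsilon$ we have $q<2\varepsilon$, and on $|z|=2\sqrt\varepsilon$ we have $q<0$. The set $U=\{q>|\xi|\}\cap\Pi$ therefore has compact closure in $\Pi$. The *cut* replaces $\Omega_A$ over $\Pi$ by

$$\{\eta>\max(|\xi|,q)\}.\tag{3.4}$$

For small $\varepsilon$ it changes $\Omega_A$ only within the coordinate ball of radius $1/20$.

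In the flat metric the old boundary over $U$ has area $\sqrt2\,|U|$. The new boundary has area $(1+O(\varepsilon))|U|$, because $|\nabla q|^2=O(\varepsilon)$ on $\Pi$. Passing to $g$ changes both areas by factors $1+O(\delta)$. The cut thus saves at least $|U|/4$ once $\varepsilon$ and $\delta$ are small enough in terms of $d$. Moreover $U$ contains $\{|\xi|<\varepsilon/2,\ |z|^2<\varepsilon/2\}$. Restoring $r$, we obtain

$$\text{area saved by one cut}\ \ge\ \kappa_d\,r^{d-1},\qquad \kappa_d>0.\tag{3.5}$$

The same construction applies to $\Omega_B$.

### 3.2 The size of a corner

We now exclude the possibility that $\Gamma$ and $\Sigma$ bend, fold or approach other sheets on scales much smaller than $\lambda$. The idea of treating a free boundary by reflection is classical [21]. We use it twice.

Fix $p\in E$, take the chart of radius $\lambda(p)/2$, and rescale it to unit radius. All constants in this subsection depend only on $d$.

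**The brane:** Reflect the metric and the regions across $y^1=-b$. By appendix A.1 this gives a Lipschitz metric on the full unit ball. The doubled $W$ minimizes boundary area there, and the doubled $\Omega_A$ minimizes the area of its interface inside $W$. We work in the doubled ball and normalize $g(0)=1$ by a linear map.

**The RT surface:** By (R), near $p$ the region $W$ lies above a graph with a uniform $C^{1,\beta}$ bound. Appendix A.2 then provides coordinates $(y',s_2)$, on a ball of uniform radius, in which $W=\{s_2>0\}$. In these coordinates the metric is uniformly Hölder continuous, equals $1$ at the origin, and has no mixed components $g_{y's_2}$ on $s_2=0$.

**The EWCS:** Reflect the metric and $\Omega_A$ from $s_2>0$ across $s_2=0$. Since $\Sigma$ is free to end anywhere on $\Gamma$, appendix A.1 shows that the reflected $\Omega_A$ minimizes boundary area in a Hölder metric. Its boundary contains the origin because $p\in\overline\Sigma$.

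We apply (R) again. The normal at the origin is invariant under $s_2\to-s_2$, so it is orthogonal to the $s_2$ axis. Calling this normal direction $s$, we have

$$\Omega_A=\{s_2>0,\ s>\psi(z,s_2)\},\qquad \psi(0)=0,\quad\nabla\psi(0)=0,\tag{3.6}$$

with a uniform Hölder bound on $\nabla\psi$.

Finally put $s_1=s-\psi(z,s_2)$. The metric is still uniformly Hölder continuous and equal to $1$ at the origin, so $|g-1|\le\delta$ on a ball of uniform radius. Undoing the rescaling, we conclude that every $p\in E$ has a corner chart of radius

$$r(p)=\theta_d\,\lambda(p),\qquad\theta_d>0,\tag{3.7}$$

in the geometry doubled across the brane.

By appendix A.1, a cut in the doubled geometry gives a change of $\Omega_A$ in $M$ that saves at least $\frac12\kappa_dr(p)^{d-1}$. Folding does not increase distances, so this change is supported within distance $r(p)/10$ of $p$.

### 3.3 Summing the cuts

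Apply the Vitali covering lemma to the metric balls $B(p,r(p)/10)$ with $p\in E$. It yields countably many disjoint balls $B(p_i,r_i/10)$, with $r_i=r(p_i)$, such that each original ball meets a selected ball with $r(p)\le2r_i$. The point $p$ then lies in $B(p_i,3r_i/10)$.

This larger ball is contained in the corner chart at $p_i$, where $E$ lies in the plane $s_1=s_2=0$. It therefore contains edge area at most $C_dr_i^{d-2}$, and

$$\int_Er\ \le\ 2C_d\sum_ir_i^{d-1}.\tag{3.8}$$

Now perform any finite number of the cuts at the points $p_i$. Their supports are disjoint, so the savings add. The resulting region is homologous to $A$, so its boundary area is at least $|\gamma_A|$. Hence

$$|\partial\Omega_A|-|\gamma_A|\ \ge\ \frac{\kappa_d}2\sum_ir_i^{d-1}\ \ge\ \frac{\kappa_d\theta_d}{4C_d}\int_E\lambda .\tag{3.9}$$

Adding the same estimate for $B$ and using (2.4) proves (3.1), with $c_d=\kappa_d\theta_d/2C_d$.

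### 3.4 The black string

Around a point $(\rho_0,\sigma_0,\vec x_0)$ of (2.2), take the coordinates

$$y^1=\rho-\rho_0,\qquad y^2=\cosh\rho_0\,(\sigma-\sigma_0),\qquad \vec y=\cosh\rho_0\,R(\sigma_0)(\vec x-\vec x_0).\tag{3.10}$$

The brane is a level set of $y^1$. The metric is diagonal, with entries $e^{2\phi_i}$ and $\phi_i(0)=0$. From $|\tanh\rho|\le1$, $|R'/R|\le1$ and $\cosh\rho_0\ge1$ we get $|\nabla\phi_i|\le\sqrt2$. On $|y|<1/6$ it follows that $e^{2|\phi_i|}\le e^{\sqrt2/3}<2$ and $\frac16|\nabla g_{ii}|<1$.

Thus $\lambda\ge1/6$ at all points farther than one AdS length from the cutoff surface. Let $E^\circ$ be the corresponding part of the edge. It is the whole edge if $E$ stays in a bounded region as the cutoff is removed. Restoring $\ell$ gives the area law.

**Result 2.** *For $2\le d\le7$, all $u_h$ and $\rho_B$, and all disjoint subsystems on the slice (2.2),*

$$S_R(A:B)\ \ge\ I(A:B)+\frac{c_d\,\ell}{24\,G_N}\,|E^\circ| .\tag{3.11}$$

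The choice $R=e^\sigma$ shows that the same bound holds for the BCFT$_d$ vacuum on a half space and for empty AdS$_{d+1}$.

Two consequences are immediate. First, a single cut shows that $h$ is at least a fixed multiple of $\ell^{d-1}/G_N$ whenever $E^\circ$ is non-empty. Second, at a transition where the entanglement wedge disconnects and $I=0$, the reflected entropy jumps by at least the last term of (3.11).

## 4 Holographic Markov gap: Time dependent states

### 4.1 A covariant bound

In this section $d\ge2$ is arbitrary. We assume the null energy condition, branes of constant tension, and the maximin prescription [22]. The last means that the extremal surface $\gamma_A$ has least area in its homology class on some Cauchy slice.

As usual, $\Gamma$ and $\Sigma$ are taken to be smooth extremal surfaces that meet each other and the branes orthogonally. We place them on a smooth spacelike slice with metric $g$ and extrinsic curvature $k$. The identity (2.4) is unchanged.

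Call a corner chart of radius $r$ *strong* if it is smooth, avoids the branes and the cutoff surface, and also obeys $r|\nabla g_{ij}|+r|k|\le\delta$. Let $r_*(p)$ be the supremum of the radii of strong charts at $p$. It is positive away from the branes, as one sees by using the signed distances to $\Sigma$ and $\Gamma$ as $s_1$ and $s_2$ on a small ball.

**Result 3.** *Under these assumptions there is a constant $c_d'>0$, depending only on $d$, such that*

$$h(A:B)\ \ge\ \frac{c'_d}{4G_N}\int_Er_* .\tag{4.1}$$

**Expansions:** In a Lorentzian spacetime an arbitrary competitor does not bound $|\gamma_A|$, so we must control the null expansions of the cut. The saddle shape in (3.3) was chosen for this purpose, since

$$\Delta q=2(d-1)-2(d-2)=2 .\tag{4.2}$$

In a strong chart of unit radius, the new face has outward mean curvature $H=2+O(\varepsilon+\delta)$, while the trace of $k$ along it is $O(\delta)$. For small $\varepsilon$ and $\delta$ both inward null expansions $-H\pm\operatorname{tr}k$ are negative. On the remaining faces they vanish by extremality.

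**Focusing:** We follow the argument of [22], which was applied to the uncut kinked surface in appendix A of [14]. Let $\Omega'$ be $\Omega_A$ after finitely many disjoint cuts in strong charts, and let $\mathcal S$ be a slice on which $\gamma_A$ has least area. The domain of dependence of $\Omega'$ meets $\mathcal S$ in a region homologous to $A$. The boundary of that region is reached by inward null geodesics leaving $\partial\Omega'$ orthogonally.

By (3.2) and (3.4), near each of its edges $\Omega'$ is an intersection of regions with transverse boundaries. Its edges are therefore convex and emit no generators. Generators that start on a brane are tangent to it, and they remain on it because its extrinsic curvature is proportional to its metric. Of the two inward generators through any other point, at most one reaches $\mathcal S$.

The Raychaudhuri equation and the null energy condition imply that area does not increase along these generators. Hence

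$$|\gamma_A|\le|\partial\Omega'|.\tag{4.3}$$

The argument of section 3.3 with $r=r_*/2$ now proves (4.1).

### 4.2 Page curve

We apply these bounds to two-sided subsystems $A=A_L\cup A_R$ and $B=B_L\cup B_R$ in the black string.

#### 4.2.1 Case-I: Late times

Suppose that the entanglement wedge of $A\cup B$ is the disjoint union of the wedges of its left and right parts. This is the situation after the Page time in [16], in the entanglement entropy phases 3 and 4.

Then $S_R$ and $S(A\cup B)$ are additive, while $S(A)$ and $S(B)$ are subadditive. Therefore

$$h(A:B)\ge h(A_L:B_L)+h(A_R:B_R).\tag{4.4}$$

Time translation maps each one-sided problem to the slice (2.2). The area law (3.11) thus holds throughout these phases with the same constant.

#### 4.2.2 Case-II: Intermediate times

When the surfaces pass through the black string interior, (4.1) applies. It shows that the gap is strictly positive at order $1/G_N$ whenever the EWCS ends on $\Gamma$, including on a Hartman-Maldacena surface. We have not bounded $r_*$ uniformly in time in these phases.

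#### 4.2.3 Case-III: No edge

If $E$ is empty, then $\partial\Omega_A$ and $\partial\Omega_B$ are smooth extremal surfaces. By (2.4) the gap vanishes exactly when both have the least area among the homologous extremal surfaces. They need not, and this accounts for the non-zero gap noted in [16].

For instance, take the adjacent intervals of [16], with endpoints labelled $1,2,3$ on each side. Let $\Gamma$ consist of the Hartman-Maldacena surfaces 1 and 3, and let $\Sigma$ be the surface 2. Then $\partial\Omega_A$ consists of the surfaces 1 and 2, and it competes with the two geodesics anchored on $A_L$ and $A_R$. The geodesic lengths given in [16] yield

$$h\ge\frac1{4G_N}\log\frac{N_1N_2}{\big(\sqrt{\Delta_{L_1}}-\sqrt{\Delta_{L_2}}\big)^2\big(\sqrt{\Delta_{R_1}}-\sqrt{\Delta_{R_2}}\big)^2},\tag{4.5}$$

where $\Delta=u_h-u$ and

$$N_i=\Delta_{L_i}+\Delta_{R_i}+2\sqrt{\Delta_{L_i}\Delta_{R_i}}\cosh(t/u_h).$$

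For the parameters of Case-IV of the adjacent configuration in [16], the argument of the logarithm exceeds 13 already at $t=0$. A positive gap without endpoints therefore signals a subdominant extremal surface, and it is consistent with the bound of [14].

## 5 Optimality of the area law

It is natural to ask whether $\lambda$ in (3.1) can always be replaced by $\ell$, as it can in pure AdS$_3$ gravity.

**Result 4.** *For every $d\ge4$ there is a family of time symmetric vacuum solutions with $\ell=1$, and subsystems with $|E|>0$, along which $G_Nh/|E|\to0$. For $d\ge6$ the solutions may be taken to be Schwarzschild-AdS black holes.*

We use vector fields of norm at most one as calibrations, in the manner of [23]. Throughout, $n=d-2$, and $e_\rho,e_\sigma,e_\theta$ denote unit vectors.

### 5.1 Case-I: Black strings

Consider a black string without a brane, with the slice

$$g=d\rho^2+\cosh^2\rho\,\big(d\sigma^2+R(\sigma)^2g_n\big),\qquad \rho,\sigma\in\mathbb R .\tag{5.1}$$

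Here $g_n$ is a round sphere or a flat torus, and $R$ has its unique minimum $a$ at the horizon $\sigma=0$. Outside a large rectangle in the $(\rho,\sigma)$ plane, let $A=\{\sigma>0,\rho>0\}$ and $B=\{\sigma>0,\rho<0\}$.

**EWCS:** The field $(a/R)^ne_\sigma$ is divergence free and has unit norm only on the horizon. Hence $\Gamma=\{\sigma=0\}$. The field $\cosh^{-n-1}\!\rho\;e_\rho$ is divergence free, is tangent to $\Gamma$, and has unit norm only at $\rho=0$. Hence $\Sigma=\{\rho=0,\ \sigma>0\}$ and $E=\{\rho=\sigma=0\}$.

**Markov gap:** The combination

$$v=\Big(\frac aR\Big)^ne_\sigma+\frac{\sqrt{1-(a/R)^{2n}}}{\cosh^{n+1}\rho}\,e_\rho\tag{5.2}$$

is also divergence free and has $|v|\le1$. Its flux into $\Omega_A$ is therefore a lower bound on $|\gamma_A|$. The flux density is $1$ on $\Gamma$ and at least $1-(a/R)^{2n}$ on $\Sigma$. Treating $B$ in the same way and using (2.4), we find

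$$4G_Nh\ \le\ 2\int_\Sigma\Big(\frac aR\Big)^{2n}=\ 2|E|\int_0^\infty\Big(\frac aR\Big)^nd\sigma .\tag{5.3}$$

For the planar string with $d\ge3$, the last integral is a finite number depending only on $d$, whereas $|E|$ grows without bound with the size of the torus. The linear dependence on $|E|$ in the area law therefore cannot be improved.

For the spherical string with $d\ge4$, the vacuum equations give

$$R'^2=1+R^2-(1+a^2)(a/R)^{n-1}\ \ge\ 1-(a/R)^{n-1}.\tag{5.4}$$

The substitution $w=(a/R)^{n-1}$ bounds the integral in (5.3) by $\frac a{n-1}\int_0^1(1-w)^{-1/2}dw$. Consequently

$$\frac{4G_Nh}{|E|}\ \le\ \frac{4a}{d-3}\ \longrightarrow\ 0\qquad(a\to0).\tag{5.5}$$

### 5.2 Case-II: Schwarzschild-AdS black holes

Thin spherical strings are valid initial data, but they are dynamically unstable and their boundary contains a black hole. For $d\ge6$ the same effect occurs with a round boundary. Take $n\ge4$ and

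$$g=d\sigma^2+R^2\big(d\theta^2+\cos^2\theta\,d\Omega_n^2\big),\qquad R'^2=1+R^2-(1+a^2)(a/R)^n .\tag{5.6}$$

Let $A$ and $B$ be the hemispheres $\theta>0$ and $\theta<0$ of the boundary $\sigma\to+\infty$. The field $(a/R)^{n+1}e_\sigma$ shows that $\Gamma$ is the horizon and $W=\{\sigma>0\}$.

**EWCS:** We claim that the equatorial plane $\theta=0$ is the unique EWCS. Its stability in the asymptotically flat case was shown in [24]. To prove that it is a global minimum we construct a subcalibration, a device used for the Simons cone in [25]. Put

$$X=\sqrt{1-(a/R)^n},\qquad w=X^2,\qquad Y=3X-\tfrac43X^3,\qquad J=\max(2,Y^2),$$

and define on $W$ the locally Lipschitz field

$$v=Y\cos\theta\sin\theta\;e_\sigma+\cos^J\!\theta\;e_\theta .\tag{5.7}$$

It is tangent to the horizon and equals the unit normal on $\theta=0$.

The maximum of $Y^2=w(3-\frac43w)^2$ on $[0,1]$ is $3$, so $2\le J\le3$. Writing $\tau=\sin^2\theta$, we have

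$$|v|^2\le(1-\tau)^J+J\tau(1-\tau).$$

The right side is convex in $J$, and equals $1-\tau^2$ at $J=2$ and $1-\tau^3$ at $J=3$. Hence $|v|\le1$.

The divergence is given by

$$R\,\nabla\!\cdot v=\sin\theta\left[\frac{R'}{X}\,P\cos\theta-(n+J)\cos^{J-1}\!\theta\right],\qquad P=(n+1)XY+\frac n2(1-X^2)\frac{dY}{dX}.\tag{5.8}$$

Equation (5.6) gives $R'\ge X$. The coefficient of $n$ in the following expression is positive, so for $n\ge4$

$$P-n=n\left(\tfrac12-\tfrac12w+\tfrac23w^2\right)+3w-\tfrac43w^2\ \ge\ 2+w+\tfrac43w^2 .\tag{5.9}$$

Furthermore, for $0\le w\le1$,

$$2+w+\tfrac43w^2-Y^2=\tfrac19+\left(w-\tfrac12\right)^2\left[\tfrac{20}3-\tfrac{16}9\left(w-\tfrac12\right)\right]>0 .\tag{5.10}$$

Thus $P>n+J$ outside the horizon. Since $\cos^{J-1}\theta\le\cos\theta$, the divergence of $v$ has the strict sign of $\theta$ almost everywhere.

Let $\Omega_0=W\cap\{\theta>0\}$, with interface $\Sigma_0$. Let $\Omega\subset W$ be any other region homologous to $A$, with interface $\Sigma$. The divergence theorem and $|v|\le1$ give

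$$|\Sigma|-|\Sigma_0|\ \ge\ \int_{\Omega_0\setminus\Omega}\nabla\!\cdot v-\int_{\Omega\setminus\Omega_0}\nabla\!\cdot v\ >\ 0 .\tag{5.11}$$

This proves the claim, and $E$ is the equator of the horizon.

**Markov gap:** Intersecting the minimizing region for $A$ with $W$ gives an allowed partition of $W$. Hence $|\Sigma|\le|\gamma_A|$, and likewise $|\Sigma|\le|\gamma_B|$. It follows that $4G_Nh\le|\Gamma|$, so

$$\frac{4G_Nh}{|E|}\ \le\ a\int_{-\pi/2}^{\pi/2}\cos^n\theta\,d\theta\ \le\ \frac{3\pi}8\,a\ \longrightarrow\ 0\qquad(a\to0).\tag{5.12}$$

This completes the derivation of Result 4.

In both families the rescaled metric $g/a^2$ has a smooth limit near $E$ as $a\to0$. Thus $\lambda$ is at least a fixed multiple of $a$ on $E$. For $d\le7$, the upper bounds (5.5) and (5.12) therefore match (3.1) up to a factor depending only on $d$.

## 6 Summary and discussion

We have shown that the Markov gap of a holographic BCFT$_d$ on a planar black hole background obeys an area law for $2\le d\le7$. The law holds for subsystems of any shape, on the time symmetric slice and in the late time phases, uniformly in the temperature and the brane tension. It is a special case of the bound (3.1) for arbitrary time symmetric slices.

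Together with the examples of section 5, this determines the form that the bound of [14] takes for $4\le d\le7$. The edge contributes in proportion to its area, weighted by the local length scale of the geometry, and this weight cannot in general be the AdS radius. We have also shown that an edge forces a positive gap in time dependent states, and traced the gap without endpoints found in [16] to subdominant extremal surfaces.

Our results are statements about the classical holographic prescriptions, and they leave several questions open.

- The constant $c_d$ comes from a compactness argument and is not explicit. In particular, for $d=2$ we obtain the conjecture of [15] only with a non-sharp constant.
- The restriction $d\le7$ enters through (R), since minimizers may be singular in higher dimensions.
- The covariant bound involves the length $r_*$, which depends on the surfaces. A uniform lower bound on it would extend (3.11) to the entire Page curve.
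- Our vacuum counterexamples do not cover $d=3$.

## A Reflection and straightening

### A.1 Reflection across a free boundary

Let $g$ be a Hölder or Lipschitz metric on $\{|y|<1,\ y^1\ge-b\}$ with $b\ge0$, and suppose that $g_{1i}=0$ for $i\ne1$ on the mirror $y^1=-b$. The fold

$$\pi(y^1,y')=(|y^1+b|-b,\ y')$$

maps the unit ball into this domain. The reflection reverses the sign only of the components $g_{1i}$ with $i\neq1$, and these vanish on the mirror. Hence $\pi^*g$ is continuous and obeys the same Hölder or Lipschitz bound, up to a factor of two.

For a region $F$, the double $\pi^{-1}(F)$ has no boundary area on the mirror. A compactly supported change of the double restricts to the two sides of the mirror and so defines two changes of $F$. The area saved in the double is at most the sum of the areas they save, because any new boundary on the mirror only reduces the saving. This has two consequences.

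- If $F$ is minimizing with free boundary on the mirror, then its double is minimizing.
- Any saving in the double gives at least half that saving for $F$.

The same reasoning applies to the interface area of $\Omega_A$ inside $W$.

### A.2 Straightening the RT surface

Let $W=\{y^d>\varphi(y')\}$ as in (R), in a Lipschitz metric with $g(0)=1$. Let $\nu(y')$ be the inward unit normal, which is of class $C^{0,\beta}$. Normal coordinates require more regularity than this, so we smooth the normal at a scale equal to the distance from the surface.

Choose a smooth compactly supported function $\chi$ on $\mathbb R^{d-1}$ with unit integral, and define

$$\Phi(y',s)=\big(y',\varphi(y')\big)+s\int\chi(\zeta)\,\nu(y'-s\zeta)\,d\zeta .\tag{A.1}$$

Moving derivatives onto the kernel gives

$$\partial_i\Phi=\partial_i\big(y',\varphi\big)+\int\partial_i\chi(\zeta)\,\nu(y'-s\zeta)\,d\zeta,\qquad \partial_s\Phi=\int\big[\chi-\nabla\!\cdot(\zeta\chi)\big]\,\nu(y'-s\zeta)\,d\zeta .\tag{A.2}$$

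Both expressions are $C^{0,\beta}$ in $(y',s)$, with uniform bounds. The two kernels have integrals $0$ and $1$ respectively. At $s=0$ the vectors $\partial_i\Phi$ are therefore tangent to $\Gamma$, while $\partial_s\Phi=\nu$.

In particular $D\Phi(0)=1$. Thus $\Phi$ is a diffeomorphism on a ball of uniform radius, and it takes $s>0$ to $W$. The metric $\Phi^*g$ is uniformly $C^{0,\beta}$ and has no mixed components at $s=0$. Setting $s_2=s$ gives the coordinates used in section 3.2.
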